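# Optimal Bias-Aware Sketches for Point Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

A bias-aware sketch estimates the coordinates of a vector in $\mathbb R^n$ with an error that depends only on what remains after removing a common offset and $k$ outliers. Chen and Zhang obtained such an $\ell_\infty/\ell_1$ guarantee from $O(k\log n)$ measurements. For failure probability $\delta\le 1/n$ their method needs $O(k\log(1/\delta))$ measurements, as does Count-Median.

We show that $O(k\sqrt{\log(1/\delta)\log(en/k)})$ measurements suffice. After a small refinement of the second logarithm, we prove a matching lower bound for all linear sketches whenever $\log(1/\delta)=O(\log n+k^2/\log n)$. For $k=n^{\Omega(1)}$ we determine the optimal size for point queries at every $\delta$. Both bounds improve on earlier work even when there is no bias. The lower bound rests on a coupling inequality for random sums in abelian groups.

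## 1 Introduction

A linear sketch stores $\Phi x$ in place of a vector $x\in\mathbb R^n$. A *scheme of size $m$* is a random pair $(\Phi,\mathcal R)$, drawn independently of $x$, where $\Phi\in\mathbb R^{m\times n}$ and $\mathcal R$ is a measurable recovery map. It answers the point query $i$ with the $i$-th coordinate of $\hat x=\mathcal R(\Phi x)$. The size counts rows, not random bits.

**Bias-Aware Sketches.** Let $\mathrm{Err}_p^k(x)$ be the $\ell_p$-norm of $x$ after deleting its $k$ entries of largest absolute value. Let
$$\mathrm B_p^k(x)=\min_{\beta\in\mathbb R}\mathrm{Err}_p^k(x-\beta),$$
where $\beta$ is subtracted from every coordinate. For $p\in\{1,2\}$, Chen and Zhang [1, Theorems 3 and 4] gave schemes of size $O(k\log n)$ such that, with probability $1-O(1/n)$,
$$\|\hat x-x\|_\infty=O(k^{-1/p})\cdot \mathrm B_p^k(x).\tag{1}$$
Their schemes gain confidence by taking medians of independent tables, so their size grows linearly in $\log(1/\delta)$. For $p=2$ this growth is necessary. For $p=1$ the known lower bound grows only like $\sqrt{\log(1/\delta)}$ [4]. This leaves the following question.

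> *How many measurements does an $\ell_1$ point query need, as a function of $n$, $k$ and $\delta$?*

Let $m^*(n,k,\delta)$ be the least size of a scheme with
$$\Pr\big[\,|\hat x_i-x_i|>\mathrm B_1^k(x)/k\,\big]\le\delta\qquad\text{for all }x\in\mathbb R^n,\ i\in[n].\tag{2}$$
Throughout, $0<\delta\le1/3$ and
$$L=\ln\frac1\delta,\qquad \Lambda=\ln\Big(e+\frac{n}{k\sqrt L}\Big),\qquad M=\min\big\{n,\ kL,\ k\sqrt{L\Lambda}\big\}.$$

**Theorem 1.** *There are universal constants $c,C>0$ such that for all $16\le k\le n$ and all $\delta$,*
$$c\cdot\min\{M,\ k^2+k\ln(en/k)\}\ \le\ m^*(n,k,\delta)\ \le\ C\cdot M.$$
*The upper bound has polynomial-time recovery. Moreover:*

*(a) If $L=O(\log n+k^2/\log n)$, then $m^*=\Theta(M)$.*

*(b) If $k=n^{\Omega(1)}$, then $m^*=\Theta(\min\{M,k^2\})$ for every $\delta$.*

For $\delta\le1/n$, a union bound shows that the size needed to answer all $n$ queries correctly with probability $1-\delta$ lies between $m^*(n,k,\delta)$ and $m^*(n,k,\delta^2)$. So Theorem 1 also covers the $\ell_\infty$ guarantee. In the setting of [1], the optimal size for (1) with $p=1$ is
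$$\Theta\Big(\min\Big\{n,\ k\sqrt{\ln n\cdot\ln\big(e+\tfrac{n}{k\sqrt{\ln n}}\big)}\Big\}\Big).\tag{3}$$

At failure probability $1/n$, the size $k\log n$ is therefore optimal for $k\le n^{1-\Omega(1)}$, as was known, but not beyond. At $k=n/\log n$ it drops from order $n$ to $n\sqrt{\log\log n/\log n}$. For smaller $\delta$ the gain can be polynomial. At $k=n^{1/3}$ and $\delta=e^{-k}$, the earlier bounds were $O(n^{2/3})$ and $\Omega(\sqrt n)$, and the answer is $\Theta(\sqrt{n\log n})$.

**Our Contributions.**

1. We give a bias-aware $\ell_1$ sketch of size $O(M)$ (Theorem 5). A sparse version reduces the size in [1, Theorem 3] to $O(k\sqrt{\log n\log(en/k)})$ and keeps its error, failure probability and running times (Theorem 7).
2. We strengthen the $\ell_2$ guarantee of [1], allowing more outliers at the same size (Theorem 6).
3. We prove the lower bound of Theorem 1, which is the main technical result. It holds even for nonnegative inputs and the larger error $\|x\|_1/k$ (Theorem 8).

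## 2 Related Work

Count-Median [3] and Count-Sketch [2] answer an $\ell_1$ point query with $O(kL)$ rows. Nelson, Nguyen and Woodruff [5] gave deterministic sketches with $O(k^2\min\{\log n,(\log n/\log k)^2\})$ rows. Lower bounds of order $k\log(n/k)$ appear in [6, 7].

The closest work is by Li, Nakos and Woodruff [4]. They proved an $\Omega(k\sqrt L)$ lower bound for $\ell_1$ heavy hitters, when $L=O(k^2)$ and $n=\Omega(k\sqrt L)$, and left its optimality open. They also showed that Count-Sketch is optimal for $\ell_2$ when $k\le n^{0.99}$. Minton and Price [8] proved lower bounds for individual $\ell_2$ queries. Kunsch and Wnuk [9] recently obtained sharp expected-error bounds on $\ell_p$-balls for $p\ge2$.

Our upper bounds combine known components. Subtracting a compressed sensing estimate before a point query was used in [5] to obtain tail guarantees, and it resembles the debiased Lasso [10]. Price and Woodruff [11] used the $\ell_2$ guarantee of Count-Sketch to save a square root in a different $\ell_1$ problem. Our bias estimator is a deterministic variant of the bucket averages in [1].

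In the lower bound, the geometric scales and the rounding of the matrix follow Do Ba, Indyk, Price and Woodruff [6]. Lemma 4 is a finite version of the projection entropy bound for self-similar measures [12].

To our knowledge, the coupling inequality (Lemma 7) is new. It is modeled on a Gaussian argument that combines Talagrand's transport inequality [13], the triangle inequality, and a reverse transport inequality [14]. Its proof uses Marton's coordinatewise coupling [15] and a path cost in the spirit of Maas [16]. Related pointwise inequalities are known for lattice Gaussians [17] and abelian heat kernels [18].

## 3 Preliminaries

| Notation | Meaning |
|---|---|
| $e_i$ | the $i$-th standard basis vector |
| $H,\ I,\ D$ | entropy, mutual information and relative entropy, in nats |
| $\mathrm{Ber}(\rho),\ \mathrm{Poi}(\rho)$ | Bernoulli and Poisson laws of mean $\rho$ |
| $P*Q$ | law of a sum of independent samples from $P$ and $Q$ |
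| $P+a$ | translate of the law $P$ by $a$ |

We use the chain rule, convexity and data processing for relative entropy. Data processing gives, for every event $G$,
$$P(G)\ln\frac1{Q(G)}\le D(P\|Q)+\ln 2.\tag{4}$$
Every entry of a vector $u$ outside its largest $2K$ has absolute value at most $\mathrm{Err}_1^K(u)/K$. Hence
$$\mathrm{Err}_2^{2K}(u)\le \mathrm{Err}_1^K(u)/\sqrt K.\tag{5}$$

Three known results serve as components.

**Theorem 2 (Count-Sketch [2]).** *There is a scheme with $O(L)$ hash tables of width $O(w)$ such that, for all $u$ and $i$,*
$$\Pr\big[|\hat u_i-u_i|>\mathrm{Err}_2^w(u)/\sqrt w\big]\le\delta.$$
*An update or a query takes time $O(L)$.*

**Theorem 3 (Compressed sensing [19, 20]; see [21, Chapters 6, 9, 11]).** *Let $1\le K\le n$, and let $u'$ minimize $\|u'\|_1$ subject to $\Gamma u'=\Gamma u$.*

*(a) There is a matrix $\Gamma$ with $O(K\ln(en/K))$ rows such that $\|u-u'\|_2=O(\mathrm{Err}_1^K(u)/\sqrt K)$ for all $u$.*

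*(b) There is a random matrix $\Gamma$ with $O(K\ln(en/K)+L)$ rows such that, for each $u$, $\|u-u'\|_2=O(\mathrm{Err}_2^K(u))$ with probability at least $1-\delta$.*

Here $\Gamma$ is Gaussian, or is the identity when the stated number of rows is of order $n$.

**Theorem 4 ([5, Section 2]).** *For $2\le k\le n$ there is a deterministic scheme of size $O(k^2(\log n/\log k)^2)$ with $\|\hat u-u\|_\infty\le\mathrm{Err}_1^k(u)/k$ for all $u$.*

## 4 Smaller Bias-Aware Sketches

### 4.1 Warm Up

Suppose the tail has $\ell_1$-norm $1$. A Count-Sketch of width $w$ does two jobs. It isolates the $w$ largest entries, leaving $\ell_2$-norm about $1/\sqrt w$. It then reduces this noise by another factor $\sqrt w$. Both jobs cost $L$ rows per unit of width.

The first job can be done more cheaply. Compressed sensing leaves $\ell_2$-norm $O(1/\sqrt K)$ using $O(K\ln(en/K))$ rows, whatever the value of $\delta$. A Count-Sketch of the residual then has error $O(1/\sqrt{wK})$. Balancing the two costs subject to $wK=k^2$ gives their geometric mean.

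### 4.2 Recovery with $\ell_\infty/\ell_1$-Guarantee

#### 4.2.1 Algorithms

The parameters are positive integers $K$ and $w$. If $5K>n$ we store $x$ itself, at cost $O(K)$. Otherwise we fix a partition of $[n]$ into $5K$ blocks, each of size at least $n/(10K)$.

> **Algorithm 1: Sketch$(x)$**
> 1. Store the average of $x$ on each block.
> 2. Store $\Gamma x$, with $\Gamma$ from Theorem 3(a).
> 3. Store $\Psi x$, where $\Psi$ is an independent Count-Sketch with parameters $w,\delta$.

> **Algorithm 2: Recover**
> 1. Let $\hat\beta$ be a median of the block averages, and write $u=x-\hat\beta$.
> 2. Compute $\Gamma u$ by linearity, and recover $u'$ from it.
> 3. Compute $\Psi r$ for $r=u-u'$, and recover $\hat r$ from it.
> 4. Return $\hat x=\hat\beta+u'+\hat r$.

**Theorem 5.** *For all $1\le k\le n$ and all $\delta$, there is a scheme of size $O(M)$ that satisfies (2) and has polynomial-time recovery.*

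#### 4.2.2 Analysis

**Correctness.** We first show that the bias estimate never fails.

**Lemma 1.** *For every $x$ and $p\in\{1,2\}$, we have $\mathrm{Err}_p^K(x-\hat\beta)\le11\,\mathrm B_p^K(x)$.*

*Proof.* Let $\beta$ attain $E=\mathrm B_p^K(x)$. At most $K$ blocks contain one of the $K$ largest entries of $x-\beta$. At most $K$ other blocks have $\sum_j|x_j-\beta|^p>E^p/K$.

By Jensen's inequality, each remaining block has average within $(10/n)^{1/p}E$ of $\beta$. There are at least $3K$ such blocks out of $5K$, so $|\hat\beta-\beta|\le(10/n)^{1/p}E$. Therefore
$$\mathrm{Err}_p^K(x-\hat\beta)\le E+n^{1/p}|\hat\beta-\beta|\le11E.\qquad\square$$

*Proof of Theorem 5.* It suffices to obtain error $O(\mathrm B_1^k(x)/k)$. The constant is then removed by increasing $k$ by a constant factor, or by storing $x$ if this makes $k>n$.

Size $n$ is trivial. Size $O(kL)$ follows from Lemma 1 with $K=k$, Theorem 2 with $w=2k$, and (5). So assume $M=k\sqrt{L\Lambda}$. Then $t_0=\sqrt{L/\Lambda}$ satisfies $1\le t_0\le n/k$. Set
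$$t=\min\{t_0,k\},\qquad K=\lceil kt\rceil,\qquad w=\lceil k/t\rceil.$$
Lemma 1 and Theorem 3(a) give $\|r\|_2=O(\mathrm B_1^K(x)/\sqrt K)$. Also $\mathrm B_1^K(x)\le\mathrm B_1^k(x)$.

If $t=k$, this already bounds $\|r\|_\infty$ as required, so we omit $\Psi$ and put $\hat r=0$. Otherwise we apply Theorem 2 to $r$, which is independent of $\Psi$. With probability at least $1-\delta$,
$$|\hat x_i-x_i|=|\hat r_i-r_i|\le\frac{\|r\|_2}{\sqrt w}=O\Big(\frac{\mathrm B_1^k(x)}{k}\Big).$$

**Complexities.** The function $s\mapsto s\ln(en/s)$ increases on $(0,n]$, and $\ln(en/(kt_0))\le1+\Lambda+\frac12\ln\Lambda\le3\Lambda$. So the first two parts of the sketch have $O(kt_0\Lambda)=O(M)$ rows. The third part is present only when $t=t_0<k$, and then it has $O(kL/t_0)=O(M)$ rows. Recovery is dominated by one linear program. $\square$

### 4.3 Recovery with $\ell_\infty/\ell_2$-Guarantee

For $p=2$, we run the same algorithms with $\Gamma$ from Theorem 3(b).

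**Theorem 6.** *For all $1\le k\le K\le n$ there is a scheme of size $O(k\ln(n/\delta)+K\ln(en/K))$, with polynomial-time recovery, such that for every $x$,*
$$\Pr\big[\|\hat x-x\|_\infty=O(\mathrm B_2^K(x)/\sqrt k)\big]\ge1-\delta.$$

*Proof.* By Lemma 1 and Theorem 3(b), $\|r\|_2=O(\mathrm B_2^K(x))$ with probability at least $1-\delta/2$. Condition on $\Gamma$ and apply Theorem 2 with $w=k$ and failure probability $\delta/(2n)$. A union bound finishes the proof. $\square$

At the size $O(k\log n)$ of [1, Theorem 4], the number of discarded outliers thus grows from $k$ to $\min\{n,\lceil k\ln(en)/\ln(en/k)\rceil\}$.

### 4.4 A Sparse Implementation

At failure probability $1/n$ we can avoid dense matrices and linear programming. Set
$$t=\sqrt{\ln(en)/\ln(en/k)},\qquad K=\lceil kt\rceil,\qquad w=\lceil k/t\rceil.$$
Replace $\Gamma$ by a Count-Median sketch with $d=\lceil2\log_2(en/w)\rceil$ tables of $768K$ buckets, using independent, fully random hash functions. Each bucket stores the sum of the coordinates hashed to it.

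Let $\tilde u_j$ be the median of the $d$ counters of $j$ in the sketch of $u$. Obtain $u'$ by keeping the $3K$ entries of $\tilde u$ of largest absolute value. Give $\Psi$ failure probability $1/(2n^2)$.

**Theorem 7.** *For every $x$, this scheme achieves $\|\hat x-x\|_\infty=O(\mathrm B_1^k(x)/k)$ with probability at least $1-1/n$. Its size is $O(k\sqrt{\log n\log(en/k)})$. An update takes time $O(\log n)$, and sketching and recovery take time $O(n\log n)$.*

This size matches (3) for all $k\le n/\log n$. For the proof, put $E=\mathrm{Err}_1^K(u)$, $\theta=E/K$ and $B=\{j:|\tilde u_j-u_j|>\theta\}$.

**Lemma 2.** $\Pr[|B|\ge w]\le1/(en)$.

*Proof.* Fix a set $S$ of $w$ coordinates, and reveal all hash values outside $S$. Call a bucket *loaded* if the coordinates now in it have total absolute value above $\theta$. Each table has at most $2K$ loaded buckets.

Now reveal the $wd$ hash values of $S$ one at a time. Call one a *hit* if its bucket is loaded or contains an earlier member of $S$. Since $w\le K$, each is a hit with conditional probability at most $3K/(768K)=2^{-8}$.

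A counter of $j\in S$ can be off by more than $\theta$ only if $j$ was a hit in that table, or if $j$ was the first member of $S$ in a bucket that later received a hit. So the number of such inaccurate counters is at most twice the number of hits. If $S\subseteq B$, there are at least $wd/2$ inaccurate counters, and hence at least $wd/4$ hits. This has probability at most $2^{wd}\,2^{-8wd/4}=2^{-wd}$.

Summing over $S$ gives $(en/w)^w2^{-wd}\le(en/w)^{-w}\le1/(en)$. $\square$

*Proof of Theorem 7.* Suppose $|B|<w$. Let $U$ index the $2K$ largest entries of $u$, and let $T$ index the entries kept in $u'$.

Outside $U$ we have $|u_j|\le\theta$. So every $j$ with $|\tilde u_j|>2\theta$ lies in $U\cup B$. There are fewer than $3K$ such $j$, so all of them lie in $T$. It follows that $|r_j|\le3\theta$ for every $j\notin B$. Outside $T\cup U$ we have $r_j=u_j$. By (5),
$$\mathrm{Err}_2^w(r)^2\le\sum_{j\notin B}r_j^2\le5K(3\theta)^2+E^2/K=46E^2/K.$$
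By Theorem 2, except with probability $1/(2n)$, we get $\|\hat x-x\|_\infty\le7E/\sqrt{wK}\le7E/k$. Lemmas 1 and 2 complete the error bound.

Since $5K\le n$, we have $t\le n/k$, and so $d=O(\ln(en/k))$. The size is $O(Kd+w\log n)$, as claimed. Each column has $O(\log n)$ nonzero entries. Recovery consists of $O(1)$ products with the sketching matrix, $O(n)$ medians of $O(\log n)$ numbers, and two linear-time selections. $\square$

## 5 Lower Bounds

In this section we assume only that
$$\Pr\big[|\hat x_i-x_i|>\|x\|_1/k\big]\le\delta\qquad\text{for all }x\in\mathbb R_{\ge0}^n,\ i\in[n].\tag{6}$$
This follows from (2), because $\mathrm B_1^k(x)\le\|x\|_1$.

**Theorem 8.** *For $16\le k\le n$, every scheme satisfying (6) has size*
$$m=\Omega\big(\min\{M,\ k^2+k\ln(en/k)\}\big).$$

We may assume $1\le m\le n$.

### 5.1 Warm Up

Here is an informal outline. The argument in [4] hides a spike in Gaussian noise, which needs on the order of $m$ nonzero coordinates. We use sparser noise, with about $m/\Lambda$ ones at each of many geometric scales. An entropy count shows that this noise hides a spike of height $1$ with probability $e^{-O(\Lambda)}$.

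We then want to hide a spike of height $t$. Adding $t$ independent copies of the noise is useless, since it multiplies the permitted error by $t$. We show that doubling the noise is enough, and that the probability becomes $e^{-O(t^2\Lambda)}$. Taking $t\approx\sqrt{L/\Lambda}$ forces $m/\Lambda\gtrsim kt$, that is, $m\gtrsim k\sqrt{L\Lambda}$.

### 5.2 The Information in a Sketch

We first replace the real matrix by an integer one.

**Lemma 3.** *Suppose a scheme of size $m$ satisfies (6), and let $b>0$. There are a random matrix $A\in\mathbb Z^{m\times n}$, with entries at most $13n^3$ in absolute value, and random sets $\mathcal F_1,\dots,\mathcal F_n$, such that for all nonnegative $x,x'$ and all $i$:*

*(a) $\Pr[x\in\mathcal F_i]\le4\delta$.*

*(b) If $Ax=Ax'$, $\|x\|_1,\|x'\|_1\le b$ and $x,x'\notin\mathcal F_i$, then $|x_i-x_i'|\le3b/k$.*

*Proof.* By changing the recovery map, assume that the nonzero rows of $\Phi$ are orthonormal. Put $h=13n^3$, and round the entries of $h\Phi$ to the nearest integers to obtain $A$.

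Let $\xi$ be uniform on $[0,\gamma]^n$, where $\gamma=b/(3n)$. For a fixed outcome of the scheme, let $\mathcal F_i$ consist of those $x$ for which query $i$ on $x+\xi$ fails, in the sense of (6), with probability above $1/4$ over $\xi$. Markov's inequality gives (a).

For (b), let $v=\Phi^T\Phi(x-x')$. Then $\Phi x=\Phi(x'+v)$, and
$$\|v\|_1\le\sqrt n\,\|(\Phi-A/h)(x-x')\|_2\le2bn^{3/2}/h.$$
So the total variation distance between $\Phi(x+\xi)$ and $\Phi(x'+\xi)$ is at most $\|v\|_1/\gamma<1/2$.

Put $\eta=(b+n\gamma)/k$. With probability at least $3/4$, the answer on $x+\xi$ lies in $[x_i-\eta,\,x_i+\gamma+\eta]$, and likewise for $x'$. The two intervals must therefore intersect. Since $k\le n$, this gives $|x_i-x'_i|\le2\eta+\gamma\le3b/k$. $\square$

Next we define the noise. Let $J=\lceil2\ln(13n^4)\rceil$. For an integer array $z=(z_{i,s})$, with $i\in[n]$ and $0\le s<J$, put
$$x(z)_i=\sum_{s=0}^{J-1}8^{-s}z_{i,s}.$$
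Although a measurement is a real number, it reveals only $O(1)$ nats about the top scale.

**Lemma 4.** *Fix any integer $m\times n$ matrix $A$ with entries at most $13n^3$ in absolute value. Let $z$ have independent $\mathrm{Ber}(\rho)$ entries, and let $X=Ax(z)$. Then*
$$\sum_{i=1}^nI(z_{i,0};X)\le I(z_{\cdot,0};X)\le3m.$$

*Proof.* The first inequality follows from independence. Let $X_j=A\sum_{s<j}8^{-s}z_{\cdot,s}$, so that $X_0=0$ and $X_J=X$. Given $z_{\cdot,0}$, the variable $X_j$ is a translate of a copy of $X_{j-1}/8$. Hence
$$I(z_{\cdot,0};X_j)=H(X_j)-H(X_{j-1}).$$
For $j\ge1$ the left side is nonincreasing, because $X_{j+1}$ is $X_j$ plus independent noise. Summing gives $J\cdot I(z_{\cdot,0};X)\le H(X)$.

Each coordinate of $X$ takes at most $13n^4\,8^J$ values. Thus $H(X)\le m(J\ln8+\ln(13n^4))\le3mJ$. $\square$

This already gives a per-query form of the known bounds in [6, 7]. Write $\lambda_t=\ln(en/(kt))$.

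**Lemma 5.** *Under the hypotheses of Theorem 8, $m=\Omega(k\min\{L,\lambda_1\})$.*

*Proof.* By taking medians of $O(1)$ independent copies, assume $\delta\le10^{-4}$. Apply Lemma 3 with $b=k/4$, and let $\rho=k/(400n)$. Put
$$f_i=\Pr_z[x(z)\in\mathcal F_i\mid z_{i,0}=0]+\Pr_z[x(z)\in\mathcal F_i\mid z_{i,0}=1].$$
Fix an outcome of $A,\mathcal F_1,\dots,\mathcal F_n$ for which the average of the $f_i$ is at most $8\delta$. At least $n/2$ indices have $f_i\le16\delta$. Consider one of them.

Let $F$ be the indicator of $\|x(z)\|_1\le b$. Let $G_i$ be the event that $F=1$ and $X=Ax(z')$ for some binary array $z'$ with
$$z'_{i,0}=1,\qquad \|x(z')\|_1\le b,\qquad x(z')\notin\mathcal F_i.$$
This event is determined by $(X,F)$.

If $G_i$ holds and $z_{i,0}=0$, then $x(z')_i-x(z)_i\ge6/7>3b/k$, so $x(z)\in\mathcal F_i$. Hence $\Pr[G_i]\le\rho+16\delta\le1/16$.

Given $z_{i,0}=1$, Markov's inequality bounds the probability of $F=0$ by $(8\rho n/7)/(b-1)<0.03$. Taking $z'=z$ shows that $\Pr[G_i\mid z_{i,0}=1]\ge1/2$. By (4),
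$$I(z_{i,0};X,F)\ge\rho\Big(\frac12\ln\frac1{\rho+16\delta}-\ln2\Big)\ge\frac\rho4\ln\frac1{\rho+16\delta}.$$
By independence and Lemma 4, the left sides sum to at most $3m+\ln2$. The lemma follows. $\square$

### 5.3 A Coupling Inequality

This subsection does not refer to sketches. Let $g_1,\dots,g_N$ be elements of an abelian group, and let $\pi(z)=\sum_jz_jg_j$ for $z\in\mathbb Z^N$. Fix $0<\rho\le1/2$, and put
$$\mu=\mathrm{Ber}(\rho)^{\otimes N},\qquad Q=(\mathrm{Ber}(\rho)*\mathrm{Poi}(\rho))^{\otimes N}.$$
Let $P$ be the law of $\pi(z)$ for $z\sim\mu$.

The function $\psi(\alpha)=\alpha\ln(1+\alpha/\rho)$ is convex and increasing on $[0,\infty)$, and $\psi(2\alpha)\le4\psi(\alpha)$. We also have
$$\psi(|q-\rho|)\le2D(\mathrm{Ber}(q)\|\mathrm{Ber}(\rho))\qquad(0\le q\le1).\tag{7}$$
To see this, put $y=q/\rho-1$. The divergence is at least $\rho\phi(y)$, where $\phi(y)=(1+y)\ln(1+y)-y$. It remains to check that $\phi(y)\ge\frac12|y|\ln(1+|y|)$. For $y\ge0$ this follows from $\ln(1+y)\ge2y/(2+y)$. For $-1\le y\le0$ it follows from $\phi(y)\ge y^2/2$.

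**Definition 1.** A *move with label $j$* is a joint law of $(S,S',Y,Y')$, with $Y,Y'\in\{0,1\}$, such that
$$S+Yg_j=S'+Y'g_j.$$
It leads from the law of $S$ to the law of $S'$. Its *cost* is
$$\mathbf E\,\psi\big(\Pr[Y=1\mid S]\big)+\mathbf E\,\psi\big(\Pr[Y'=1\mid S']\big).$$

An addition of $g_j$ is priced given the starting point, and a removal is priced given the end point. Consequently, reversing a move preserves its cost. So does translating it.

**Lemma 6.** *If $D(\nu\|P)<\infty$, then there is a sequence of $N$ moves, one with each label, that leads from $P$ to $\nu$ and has total cost at most $8D(\nu\|P)$.*

*Proof.* Let $\zeta\in\{0,1\}^N$ have the law $\tilde\nu(z)=\mu(z)\,\nu(\pi(z))/P(\pi(z))$. Then $\pi(\zeta)\sim\nu$ and $D(\tilde\nu\|\mu)=D(\nu\|P)$. Put $q_j=\Pr[\zeta_j=1\mid\zeta_{<j}]$.

For move $j$, take $z\sim\mu$ and $U$ uniform on $[0,1]$, independent of each other and of $\zeta$. Set $B=\mathbf 1[U\le\rho]$ and $B'=\mathbf 1[U\le q_j]$, and define
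$$S=\pi(\zeta_{<j},B,z_{>j}),\qquad S'=\pi(\zeta_{<j},B',z_{>j}),$$
$$Y=(B'-B)_+,\qquad Y'=(B-B')_+.$$
The final law of move $j$ is the initial law of move $j+1$, and the sequence leads from $P$ to $\nu$.

Given $(\zeta_{<j},B,z_{>j})$, the probability of $Y=1$ is at most $(q_j-\rho)_+/(1-\rho)\le2(q_j-\rho)_+$. Given $(\zeta_{<j},B',z_{>j})$, the probability of $Y'=1$ is zero unless $q_j<\rho$. In that case it is at most $(\rho-q_j)/(1-q_j)\le2(\rho-q_j)$.

These two tuples determine $S$ and $S'$ respectively. By Jensen's inequality and (7), move $j$ costs at most
$$\mathbf E\,\psi(2|q_j-\rho|)\le8\,\mathbf E\,D(\mathrm{Ber}(q_j)\|\mathrm{Ber}(\rho)).$$
By the chain rule, these bounds sum to $8D(\tilde\nu\|\mu)$. $\square$

The next lemma is the key step. It turns an overlap at shift $a$ into an overlap at shift $ta$, with a reference law $Q$ that does not depend on $t$.

**Lemma 7.** *Let $a$ be a group element, and suppose that some law $\nu$ satisfies $D(\nu\|P)+D(\nu\|P+a)\le\Delta<\infty$. Then for every integer $t\ge1$ there are jointly distributed $V,V'\in\mathbb Z_{\ge0}^N$ such that*
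$$\pi(V)=\pi(V')+ta,\qquad\|V-V'\|_\infty\le2t+1,$$
*and whose laws satisfy*
$$D(V\|Q)+D(V'\|Q)\le16t^2\Delta.$$

*Proof.* **The path.** Lemma 6 gives a sequence of moves from $P$ to $\nu$, and another from $P$ to $\nu-a$. Translating the second by $a$ and reversing it gives a sequence from $\nu$ to $P+a$. Together they lead from $P$ to $P+a$.

Concatenate the translates of this sequence by $0,a,\dots,(t-1)a$. We obtain $T=2tN$ moves from $P$ to $P+ta$, of total cost at most $8t\Delta$. Let $j(r)$ be the label of move $r$. Each label occurs exactly $2t$ times.

Realize these moves as a Markov chain. Draw $S_0\sim P$, and successively draw $(S_r,Y_r,Y'_r)$ given $S_{r-1}$ according to move $r$. With fresh randomness, draw $Z$ from $\mu$ conditioned on $\pi(Z)=S_0$, and draw $Z'$ from $\mu$ conditioned on $\pi(Z')=S_T-ta$. Both $Z$ and $Z'$ have law $\mu$. Given $S_r$, the collection consisting of $Z$ and moves $1,\dots,r$ is independent of the collection consisting of the later moves and $Z'$.

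**The coupling.** Let $W_1,\dots,W_T$ be independent $\mathrm{Poi}(\sigma)$ variables, independent of everything else, where $\sigma=\rho/(2t)$. Define
$$V=Z+\sum_{r=1}^T(Y_r+W_r)\,e_{j(r)},\qquad V'=Z'+\sum_{r=1}^T(Y'_r+W_r)\,e_{j(r)}.$$
The $W_r$ cancel in $V-V'$, which gives the bound on $\|V-V'\|_\infty$. Telescoping gives
$$\pi(V)-\pi(V')=S_0-(S_T-ta)+\sum_r(S_r-S_{r-1})=ta.$$

**The divergence.** Let $B\sim\mathrm{Ber}(\alpha)$ and $W\sim\mathrm{Poi}(\sigma)$ be independent. The likelihood ratio of $B+W$ to $W$ at the value $v$ is $1-\alpha+\alpha v/\sigma$. Jensen's inequality over $W$ gives
$$D\big(\mathrm{Ber}(\alpha)*\mathrm{Poi}(\sigma)\,\|\,\mathrm{Poi}(\sigma)\big)\le\mathbf E\ln\Big(1+\frac{\alpha B}\sigma\Big)=\alpha\ln\Big(1+\frac{2t\alpha}\rho\Big)\le2t\,\psi(\alpha).\tag{8}$$

The vector $V$ is a fixed function of $(Z,Y_1+W_1,\dots,Y_T+W_T)$, and this function maps $\mu\otimes\mathrm{Poi}(\sigma)^{\otimes T}$ to $Q$. Apply data processing, and then the chain rule in the listed order. The term for $Z$ is zero.

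By convexity, the term for $Y_r+W_r$ can only increase if we condition on $Z$, all earlier moves and $W_1,\dots,W_{r-1}$. Under that conditioning, $Y_r$ is Bernoulli with mean $\Pr[Y_r=1\mid S_{r-1}]$ and is independent of $W_r$. So (8) gives
$$D(V\|Q)\le2t\sum_r\mathbf E\,\psi\big(\Pr[Y_r=1\mid S_{r-1}]\big).$$
For $V'$, apply the chain rule in the reverse order $(Z',Y'_T+W_T,\dots,Y'_1+W_1)$. The same argument gives
$$D(V'\|Q)\le2t\sum_r\mathbf E\,\psi\big(\Pr[Y'_r=1\mid S_r]\big).$$
The two right sides add up to $2t$ times the total cost, which is at most $16t^2\Delta$. $\square$

### 5.4 Hiding a Large Coordinate

**Lemma 8.** *Let $c_1=10^{-4}$, and let $t\ge1$ be an integer with*
$$kt\le n\qquad\text{and}\qquad t^2\lambda_t\le c_1\min\{L,kt\}.\tag{9}$$
*Under the hypotheses of Theorem 8, $m\ge kt\lambda_t/7200$.*

*Proof.* Suppose $m<kt\lambda_t/7200$. Apply Lemma 3 with $b=kt/8$, and let $\rho=kt/(400n)$.

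**Choosing a coordinate.** Let $Q_i$ be the law of an array $v$ with $v_{i,0}=0$ and all other entries independent with law $\mathrm{Ber}(\rho)*\mathrm{Poi}(\rho)$. Call $v$ *bad for $i$* if
$$x(v)\in\mathcal F_i,\quad\text{or}\quad x(v)+te_i\in\mathcal F_i,\quad\text{or}\quad\|x(v)\|_1>b/2.$$
We have
$$\ln\mathbf E_{Q_i}\,e^{\|x(v)\|_1}\le2\rho n\sum_s\big(e^{8^{-s}}-1\big)\le5\rho n.$$
Since $b/2=25\rho n$, the third condition has probability at most $e^{-20\rho n}=e^{-kt/20}$.

Fix an outcome of $A,\mathcal F_1,\dots,\mathcal F_n$ for which the average of $Q_i(\text{bad for }i)$ is at most $8\delta+e^{-kt/20}$. Let $z$ and $X$ be as in Lemma 4. Two applications of Markov's inequality give an index $i$ with
$$Q_i(\text{bad for }i)\le27e^{-\min\{L,kt\}/20},\qquad I(z_{i,0};X)\le9m/n.\tag{10}$$

**Hiding height 1.** Let $P_0$ and $P_1$ be the laws of $X$ given $z_{i,0}=0$ and $z_{i,0}=1$. Then $P_1=P_0+a$, where $a=Ae_i$. Put $\bar P=(1-\rho)P_0+\rho P_1$. By (10),
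$$D(P_1\|\bar P)\le\frac{9m}{\rho n}<\frac{\lambda_t}2\le\frac12\ln\frac1{8\rho}.$$
Let $G=\{y:2\rho P_1(y)\le\bar P(y)\}$. Its complement has $\bar P$-measure at most $2\rho$, so (4) forces $P_1(G)>1/2$.

On $G$ we have $\rho P_1\le P_0$. Thus $\nu=P_1(\cdot\mid G)$ satisfies $\nu\le2P_1$ and $\nu\le(2/\rho)P_0$. It follows that
$$D(\nu\|P_0)+D(\nu\|P_0+a)\le\ln(4/\rho)\le8\lambda_t.$$

**Hiding height $t$.** Apply Lemma 7 in the group $\mathbb R^m$, with the elements $8^{-s}Ae_j$ for $(j,s)\ne(i,0)$. Here $P=P_0$ and $Q=Q_i$. We obtain arrays $V,V'$ with $V_{i,0}=V'_{i,0}=0$ such that
$$Ax(V)=A\big(x(V')+te_i\big),\qquad D(V\|Q_i)+D(V'\|Q_i)\le128t^2\lambda_t.$$
Put $\omega=\min\{L,kt\}$. Condition (9) implies $\omega\ge10^4$. By (4), (9) and (10),
$$\Pr[V\text{ is bad}]+\Pr[V'\text{ is bad}]\le\frac{128c_1\omega+2\ln2}{\omega/20-\ln27}<1.$$

Choose an outcome in which neither array is bad, and set $x=x(V)$ and $x'=x(V')+te_i$. Both vectors are nonnegative and lie outside $\mathcal F_i$. Both have $\ell_1$-norm at most $b$, because $k\ge16$ gives $t\le b/2$. So Lemma 3(b) gives $|x_i-x'_i|\le3t/8$.

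On the other hand, $\|V-V'\|_\infty\le2t+1$, and the entry $(i,0)$ vanishes in both arrays. Therefore
$$x'_i-x_i\ge t-(2t+1)\sum_{s\ge1}8^{-s}\ge4t/7,$$
a contradiction. $\square$

*Proof of Theorem 8.* If $L\le\lambda_1$, then Lemma 5 gives $m=\Omega(kL)=\Omega(M)$. Otherwise it gives $m=\Omega(k\lambda_1)$, and it remains to prove $m=\Omega(\min\{M,k^2\})$.

Let $\tau$ be the least positive integer that violates (9), and let $t=\max\{1,\tau-1\}$. By Lemma 5 if $\tau=1$, and by Lemma 8 otherwise,
$$m=\Omega(k\tau\lambda_t).$$
We have $\lambda_t\ge\max\{1,\lambda_\tau\}$. Also $t\le\sqrt L$, so
$$\lambda_t\ge\max\big\{1,\ln\big(en/(k\sqrt L)\big)\big\}\ge\Lambda/2.$$
Since $\tau$ violates (9), one of three cases holds.

- If $k\tau>n$, then $m=\Omega(n)$.
- If $\tau^2\lambda_t>c_1L$, then $m=\Omega(k\sqrt{L\lambda_t})=\Omega(k\sqrt{L\Lambda})$.
- If $\tau\lambda_t>c_1k$, then $m=\Omega(k^2)$.

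In every case $m=\Omega(\min\{M,k^2\})$. $\square$

*Proof of Theorem 1.* The two inequalities are Theorems 8 and 5.

For (a), it suffices to check that $M=O(k^2+k\ln(en/k))$. If $k\ge\ln n$, then $L=O(k^2/\log n)$, and so $M\le k\sqrt{L\Lambda}=O(k^2)$. If $k<\ln n$, then $L=O(\log n)$, and so $M\le kL=O(k\ln(en/k))$.

For (b), Lemma 1 and Theorem 4 give a deterministic bias-aware scheme of size $O(k^2)$. $\square$

## 6 Conclusion

We have determined the optimal size of a bias-aware $\ell_1$ sketch at the failure probability considered in [1], and over a wide range of smaller failure probabilities. For $k=n^{\Omega(1)}$ the answer for point queries is complete. Until it reaches $n$, the size first grows linearly in $\log(1/\delta)$, then like its square root, and finally stops at order $k^2$.

Three questions remain open.

1. When $k=n^{o(1)}$ and $\delta$ is below the range of Theorem 1(a), our lower bound can be a factor $O(\log n)$ below the better of Theorem 5 and the deterministic schemes of [5].
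2. Our lower bound transfers to the simultaneous $\ell_\infty$ guarantee at the same $\delta$, which is tight for polynomially small $\delta$. We do not know whether (3) remains necessary at constant $\delta$ when $k=n^{1-o(1)}$.
3. Our schemes decode the whole vector before answering a query. We do not know whether the optimal size is compatible with the $O(\log n)$-time individual queries of [1].
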